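\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The trade-off between precision and accuracy at the standard quantum limit has the sharp factor $4/\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n$ repeated measurements, Song and Cai found that precision $\delta\varphi$ and accuracy $\alpha$ obey $\delta\varphi\ge2\alpha/\sqrt{nF}$, where $F$ is the quantum Fisher information. We determine the universal form of this trade-off at high accuracy, taking accuracy $\alpha$ to mean a worst-case failure probability $e^{-\alpha^2/2}$. For regular noisy sensors at the standard quantum limit, every strategy obeys $\delta\varphi\ge(4/\pi-o(1))\alpha/\sqrt{nF}$. This covers entangled probes, adaptive control, indefinite causal order and biased estimators. An explicit adaptive protocol for a Ramsey sensor with a shelving level attains the factor $4/\pi$, whereas no parallel strategy can go below $\sqrt2$. The asymptotic equivalence of adaptive and parallel strategies, which holds for the Fisher information, therefore fails for confidence intervals. The minimum detectable signal is at least $(2/\pi-o(1))\alpha/\sqrt{nF}$. This value is attained by unentangled qubits and by a lossy interferometer.
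\end{abstract}

\maketitle

\section*{INTRODUCTION}

The result of a measurement is described by the width of an error bar and by how far that error bar can be trusted. The quantum Cram\'er-Rao bound (QCRB) constrains only the variance~\cite{Helstrom,BC}. Starting from Wootters' distinguishability criterion~\cite{Wootters}, Song and Cai~\cite{SC} separated the two notions. Their precision $\delta\varphi$ is the spacing of parameter values that can be told apart, and their accuracy $\alpha$ counts the standard deviations by which each value clears the decision threshold. For $n$ repetitions of a measurement on a pure probe and $\alpha^2\ll n$, they obtained
\begin{equation}\label{SC}
\delta\varphi\ge\frac{2\alpha}{\sqrt{nF}} .
\end{equation}
We ask which factor replaces 2 when the sensor may be noisy and its $n$ uses may be combined in any way that quantum theory allows.

The corresponding question for the Fisher information is settled. If noise rules out Heisenberg scaling, the optimal information grows as $nF$ with a computable rate $F$~\cite{FI,DKG,ZJ}. Parallel strategies attain this rate. Neither adaptive control~\cite{ZJ,KGAD} nor indefinite causal order~\cite{WLP} improves it.

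Less is known about confidence intervals. Hayashi studied large deviations for copies of a state~\cite{Hayashi}, and Imai and Hayashi treated noiseless phase estimation~\cite{IH}. Meyer et al.\ developed a finite-sample theory and bounded the error exponent for copies of a state by the Chernoff divergence~\cite{Meyer}. The closest results for channels are those of Huang, Meyer, Nuradha and Wilde~\cite{HMNW}, which build on Ref.~\cite{YF} and reduce estimation to the discrimination of two parameter values. We show below that, for adaptive strategies, no such reduction can yield a bound in terms of $F$ that grows indefinitely with $\alpha$. Bounds based on the geometric R\'enyi divergence~\cite{HW} involve the right logarithmic derivative information instead, which is infinite for pure outputs.

Here we prove that the universal factor is $4/\pi$. The lower bound uses a continuum of parameter values and continues the outcome probabilities to complex $\varphi$. The matching protocol uses coherent feedback in a vanishing fraction of the interrogations, and no parallel strategy can reproduce it.

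\section*{RESULTS}

\subsection*{Precision and accuracy}

A sensor is a channel between finite-dimensional systems whose Kraus operators $A_k(\varphi)$ are real analytic near the working point $\varphi=0$. We assume that it is confined to the standard quantum limit, which means that $i\sum_kA_k^\dagger\dot A_k$ lies in the span of the operators $A_j^\dagger A_k$~\cite{ZJ} for all $\varphi$ near 0. We also assume that the dimension of this span is constant near 0, which excludes only isolated working points. The Kraus operators can then be chosen so that the isometry $V_\varphi=\sum_kA_k(\varphi)\otimes|k\rangle$ satisfies (see Methods)
\begin{equation}\label{gauge}
V_\varphi^\dagger\dot V_\varphi=0,\qquad F=\|G\|,\qquad G:=4\dot V_0^\dagger\dot V_0 .
\end{equation}
Here $F$ is the optimal asymptotic Fisher information per use, and we take $F>0$.

A \emph{parallel} strategy applies the $n$ uses to one entangled state, with ancillas, and measures the outputs jointly. A \emph{sequential} strategy also allows arbitrary quantum operations between the uses. A \emph{general} strategy is any process matrix~\cite{OCB} with a classical outcome, and need not have a causal order.

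Our main example is the Ramsey qubit of Ref.~\cite{SC} with an additional shelving level $|\varnothing\rangle$:
\begin{equation}\label{gated}
R_\varphi|+\rangle=|\psi_\varphi\rangle:=\frac{e^{-i\varphi/2}|0\rangle+e^{i\varphi/2}|1\rangle}{\sqrt2},\qquad R_\varphi|\varnothing\rangle=|\varnothing\rangle .
\end{equation}
We call this isometry from two levels to three the \emph{gated sensor}. It describes an atom that is pumped from $|-\rangle$ to $|+\rangle$ before each interrogation, while $|\varnothing\rangle$ feels neither the pump nor the signal. It has $F=1$, so shelving adds no Fisher information.

The accuracy of Ref.~\cite{SC} compares two given parameter values. If a statistic has means $\mu_\pm$ and standard deviations $\sigma_\pm$ at these values, this accuracy is $\alpha_2=|\mu_+-\mu_-|/(\sigma_++\sigma_-)$. Its sharp bound under adaptive control is as follows.

\begin{proposition}\label{two}
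Let the two values be $\pm\delta/2$, with $\delta=s/\sqrt{nF}$ and $s$ fixed. If $s<4\sqrt{\ln2}$, sequential strategies obey
\begin{equation}
\limsup_{n\to\infty}\alpha_2^2\le\bigl(2e^{-s^2/16}-1\bigr)^{-2}-1,
\end{equation}
and the gated sensor attains equality. If $s>4\sqrt{\ln2}$, the gated sensor distinguishes the two values without error for all large $n$.
\end{proposition}

For small $s$ the bound reads $\alpha_2\lesssim s/2$, which is Eq.~(\ref{SC}). Beyond $s\approx3.33$, however, two given values can be separated with unlimited accuracy. A universal trade-off must therefore use the fact that the parameter is unknown over a range. We adopt the worst-case criterion of Ref.~\cite{Meyer}, in the units of Ref.~\cite{SC}.

\begin{definition}
Let $\varphi$ lie in the window $[-\ell,\ell]$. An estimator $\hat\varphi$ has precision $\delta\varphi$ at accuracy $\alpha$ if
\begin{equation}
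\Pr\nolimits_\varphi\bigl[\,|\hat\varphi-\varphi|>\delta\varphi/2\,\bigr]\le e^{-\alpha^2/2}\quad\text{for all }\varphi\in[-\ell,\ell].
\end{equation}
A yes-no test detects a signal $d\in[0,\ell]$ at accuracy $\alpha$ if it answers yes with probability at least $1/2$ at $\varphi=0$, and with probability at most $e^{-\alpha^2/2}$ at every background value $\varphi\in[-\ell,-d]$.
\end{definition}

For an unbiased Gaussian estimator of standard deviation $\sigma$, both $\alpha$ and $\alpha_2$ equal $\delta\varphi/(2\sigma)$ to leading order at high accuracy. Gaussian statistics at the QCRB thus give $\delta\varphi\simeq2\alpha/\sqrt{nF}$, as in Eq.~(\ref{SC}), and $d\simeq\alpha/\sqrt{nF}$.

\subsection*{The ultimate precision at a given accuracy}

Our lower bound holds at finite $n$ and makes no assumption on the bias.

\begin{theorem}\label{lower}
Suppose that $V$ is holomorphic on a neighborhood of the square $|x|,|y|\le\ell$ and that, on this square,
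\begin{equation}\label{growth}
\|V_{x+iy}\|^2\le e^{\mathcal Fy^2/2}.
\end{equation}
Let $w=\alpha/\sqrt{n\mathcal F}\le\ell$ and $r=(2\ln2+4\alpha^2e^{-\ell/w})^{1/2}$. Then every general strategy obeys
\begin{equation}\label{main}
\delta\varphi\ge\frac{(4/\pi)\alpha-2r}{\sqrt{n\mathcal F}},\qquad d\ge\frac{(2/\pi)\alpha-r}{\sqrt{n\mathcal F}} .
\end{equation}
For every sensor and every $\mathcal F>F$, the hypothesis on $V$ holds when $\ell$ is small enough.
\end{theorem}

If $\alpha\to\infty$ and $\alpha^2/n\to0$ on a fixed window, then $r=o(\alpha)$. Since the window may always be reduced, we obtain
\begin{equation}\label{asym}
\delta\varphi\ge\Bigl(\frac4\pi-o(1)\Bigr)\frac{\alpha}{\sqrt{nF}},\qquad d\ge\Bigl(\frac2\pi-o(1)\Bigr)\frac{\alpha}{\sqrt{nF}} .
\end{equation}
Equivalently, the exponent of the failure probability is at most $\pi^2/4$ times its Gaussian value. Both constants are sharp throughout this regime.

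\begin{theorem}\label{upper}
Let $\alpha\to\infty$ and $\alpha^2/n\to0$, and measure phase differences modulo $2\pi$.

(a) There is a test on $|\psi_\varphi\rangle^{\otimes n}$ that answers yes with probability $1-o(1)$ at $\varphi=0$, and with probability at most $e^{-\alpha^2/2}$ whenever $|\varphi|\ge d=(2/\pi+o(1))\alpha/\sqrt n$.

(b) A sequential strategy for the gated sensor attains $\delta\varphi=(4/\pi+o(1))\alpha/\sqrt n$ at accuracy $\alpha$ on the whole circle. Only the last $O(n/\alpha^2)$ uses involve the shelving level. If $\alpha^2/\ln n\to\infty$, the last four uses suffice.

(c) Every parallel strategy for the gated sensor has $\delta\varphi\ge(\sqrt2-o(1))\alpha/\sqrt n$.
\end{theorem}

The error distribution in (b) is the same for every $\varphi$, so the gain does not come from favoring special parameter values. It is also consistent with the QCRB, because it concerns the tails of this distribution and not its variance.

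\subsection*{The role of adaptive control}

To compare strategies for other sensors, we take the local window $\ell=n^{-2/5}$, which is much wider than the error bar. Let $\delta\varphi_n(\alpha)$ be the infimum of the precisions attainable in a class of strategies, and define the trade-off factor
\begin{equation}\label{C}
C=\lim_{\alpha\to\infty}\lim_{n\to\infty}\frac{\sqrt{nF}\,\delta\varphi_n(\alpha)}{\alpha}.
\end{equation}
Lower bounds on $C$ refer to lower limits, and upper bounds to upper limits.

\begin{theorem}\label{general}
(a) Every sensor satisfies
\begin{equation}
\frac4\pi\le C_{\rm gen}\le C_{\rm seq}\le C_{\rm par}\le2,\qquad C_{\rm par}\ge\sqrt2 .
\end{equation}

(b) Suppose that the sensor is an isometry. If $G$ is not a multiple of the identity, then $C_{\rm seq}=C_{\rm gen}=4/\pi$. Otherwise $C_{\rm seq}\ge\sqrt2$.

(c) Consider an interferometer in which each of $n$ photons survives with probability $\tau\in(0,1)$, so that $F=\tau/(1-\tau)$. In the limit of Eq.~(\ref{C}), its minimum detectable signal satisfies $\sqrt{nF}\,d/\alpha\to2/\pi$.
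\end{theorem}

The factor 2 of Eq.~(\ref{SC}) can therefore always be reached, but it is not a fundamental limit. An isometric sensor reaches $4/\pi$ as soon as its information yield depends on the input, however weakly. For such a sensor, a parallel strategy needs asymptotically at least $\pi^2/8\approx1.23$ times as many uses as a sequential one, although both have the same Fisher information.

\section*{DISCUSSION}

Equation~(\ref{asym}) is the strongest high-accuracy trade-off that can be stated in terms of $F$ alone. It applies to all strategies and is attained within a fixed causal order. Fisher information thus still limits what a sensor can do at high confidence, but it does not tell us which strategy is best.

The adaptive gain has a simple origin. After many ordinary interrogations, the states belonging to parameter values more than $\delta\varphi$ apart have exponentially small overlaps. An exponentially small change in the distribution of the signal generator can cancel these overlaps simultaneously, up to a much smaller remainder. Shelving the probe conditionally on the stored state produces this change.

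The attainability results assume ideal control and are asymptotic in $\alpha$. We have not determined the gain at a particular level such as $\alpha=5$. Nor do we determine $C_{\rm par}$ exactly, or $C_{\rm seq}$ for every individual noisy sensor. Noise that dephases the shelving level would interfere with the protocol, and its effect remains to be quantified.

\section*{METHODS}

\subsection*{Outcome probabilities at complex parameter values}

We first justify Eq.~(\ref{gauge}). Zhou and Jiang~\cite{ZJ} showed that $F$ is the minimum of $4\|\sum_kB_k^\dagger B_k\|$ at $\varphi=0$, where $B_k=\dot A_k-i\sum_jh_{kj}A_j$ and $h$ ranges over the Hermitian matrices with $\sum_kA_k^\dagger B_k=0$. This constraint is a solvable linear equation for $h$ with analytic coefficients and constant rank. A minimizer therefore extends to an analytic solution $h(\varphi)$. Mixing the Kraus operators with the unitary solution of $\dot u=-iuh$ gives Eq.~(\ref{gauge}).

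Differentiating $V^\dagger\dot V=0$ gives $V^\dagger\ddot V=-\dot V^\dagger\dot V$. Taylor expansion then yields
\begin{align}
V_{x+iy}^\dagger V_{x+iy}&=1+2y^2\dot V_x^\dagger\dot V_x+O(|y|^3),\label{imag}\\
W:=V_{-\delta/2}^\dagger V_{\delta/2}&=1-\delta^2G/8+O(\delta^3).\label{W}
\end{align}
Equation~(\ref{imag}) proves the last statement of Theorem~\ref{lower}.

In a general strategy, an event has probability
\begin{equation}\label{P}
P(\varphi)=\sum_{\mathbf k}\langle\!\langle A_{\mathbf k}(\bar\varphi)|\,\Pi\,|A_{\mathbf k}(\varphi)\rangle\!\rangle,\qquad0\le\Pi\le\Omega .
\end{equation}
Here $|A_{\mathbf k}\rangle\!\rangle$ is the vectorization of $A_{k_1}\otimes\dots\otimes A_{k_n}$, and the process matrix $\Omega$ assigns the value 1 to every product of $n$ channels. The complex conjugate in the bra makes $P$ holomorphic in $\varphi$.

For complex $\varphi$, the operators $A_k(\varphi)/\|V_\varphi\|$ define a trace non-increasing map, which can be completed to a channel. Since $\Omega\ge0$, it follows that $\sum_{\mathbf k}\langle\!\langle A_{\mathbf k}(\varphi)|\Omega|A_{\mathbf k}(\varphi)\rangle\!\rangle\le\|V_\varphi\|^{2n}$. The Cauchy-Schwarz inequality now gives
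\begin{equation}\label{Pgrowth}
|P(x+iy)|\le\|V_{x+iy}\|^n\,\|V_{x-iy}\|^n\le e^{n\mathcal Fy^2/2}.
\end{equation}
This estimate plays the part of the degree bound in the polynomial method~\cite{Beals}, and of the bandwidth bound behind the $\pi$-corrected Heisenberg limit~\cite{Gorecki}.

\subsection*{Proof of the universal bound}

\begin{lemma}\label{finger}
Let $\rho>2/\pi$, and let $f$ be holomorphic near the rectangle $0\le\re z\le\rho$, $|\im z|\le1$. Suppose that $|f(z)|\le e^{\alpha^2(\im z)^2/2}$ on the rectangle and $|f|\le e^{-\alpha^2/2}$ on the segment $[2/\pi,\rho]$. Then
\begin{equation}
\ln|f(x)|\le-\alpha^2x^2/2+2\alpha^2e^{x-\rho}\qquad(0\le x\le2/\pi).
\end{equation}
\end{lemma}

\emph{Proof.} On the strip $0\le\re\omega\le\pi/2$ define
\begin{equation}
z(\omega)=\frac2\pi\,\omega\cot\omega,\qquad U(\omega)=-\frac12+\frac1\pi\bigl(\omega+\cot\omega-\omega\cot^2\omega\bigr).
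\end{equation}
Both functions are holomorphic, since the singularities at $\omega=0$ are removable. On the two edges,
\begin{align}
\omega&=it:&z&=\tfrac2\pi\,t\coth t\ge\tfrac2\pi,&\re U&=-\tfrac12,\label{edge1}\\
\omega&=\tfrac\pi2+it:&z&=\tfrac2\pi\,t\tanh t-i\tanh t,&\re U&=\tfrac12(\im z)^2.\label{edge2}
\end{align}
As $\im\omega\to\pm\infty$, $\cot\omega\to\mp i$ exponentially fast. Hence $\im z$ and $\re U$ are bounded, and $\re z\to+\infty$. By the maximum principle, $\re z\ge0$, $|\im z|\le1$ and $|\re U|\le1/2$ on the whole strip.

On the bounded part of the strip where $\re z<\rho$, the function
\begin{equation}
\ln|f(z(\omega))|-\alpha^2\re U(\omega)-2\alpha^2\re e^{z(\omega)-\rho}
\end{equation}
is subharmonic. It is nonpositive on the edges by Eqs.~(\ref{edge1}) and (\ref{edge2}), because $\re e^{z-\rho}>0$. Where $\re z=\rho$, it is at most $\alpha^2(1-2\cos1)<0$. It is therefore nonpositive throughout.

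As real $\omega$ decreases from $\pi/2$ to 0, $z$ increases from 0 to $2/\pi$. Differentiation gives $dU/dz=-\cot\omega\le-z$, and $U=0$ at $z=0$. Thus $U\le-z^2/2$ on this segment, which proves the lemma. $\square$

\emph{Proof of Theorem~\ref{lower}.} Suppose that an event has $P(0)\ge1/2$ and $P\le e^{-\alpha^2/2}$ on $[d,\ell]$. The case $[-\ell,-d]$ follows by reflection. We may assume $d<2w/\pi$, since otherwise there is nothing to prove. Put
\begin{equation}
x_0=2/\pi-d/w,\qquad\rho=x_0+\ell/w,\qquad f(z)=P\bigl(w(z-x_0)\bigr).
\end{equation}
By Eq.~(\ref{Pgrowth}), Lemma~\ref{finger} applies. At $x=x_0$ it gives
\begin{equation}
-\ln2\le\ln P(0)\le-\frac12\Bigl(\frac{2\alpha}\pi-d\sqrt{n\mathcal F}\Bigr)^2+2\alpha^2e^{-\ell/w},
\end{equation}
which is the bound on $d$.

For an estimator, one of the events $\hat\varphi\le0$ and $\hat\varphi\ge0$ has probability at least $1/2$ at $\varphi=0$. The first is a failure for every $\varphi>\delta\varphi/2$, and the second for every $\varphi<-\delta\varphi/2$. As $P$ is continuous, the bound on $d$ applies with $d=\delta\varphi/2$. $\square$

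\subsection*{A band-limited approximation of the binomial distribution}

In the Dicke basis, $2t$ ordinary interrogations produce
\begin{equation}\label{dicke}
|\psi_\varphi\rangle^{\otimes2t}=\sum_{k}\sqrt{b_t(k)}\,e^{ik\varphi}|k\rangle,\qquad b_t(\xi)=\frac{4^{-t}(2t)!}{\Gamma(t+1+\xi)\Gamma(t+1-\xi)} .
\end{equation}
Fix $\kappa\in(0,1/2]$. For an integer $N$ and a number $\Lambda>0$, put $K=\sqrt{\Lambda N}$. The estimates in this subsection and the next refer to the limit $\Lambda\to\infty$, $N/\Lambda\to\infty$, with no further relation between the two. The symbol $\eta$ denotes a positive quantity of the form $e^{-\kappa^2\Lambda+o(\Lambda)}$, which may change from line to line.

Stirling's formula gives $\ln b_t(\xi)=-\frac12\ln(\pi t)-\xi^2/t+O(|\xi|^4/t^3)+o(1)$ for complex $\xi=o(t)$. Hence, uniformly for $|z|\le4$ and $t=N-o(N)$,
\begin{equation}\label{stirling}
\sqrt N\,|b_t(Kz)|=e^{-\Lambda\re(z^2)+o(\Lambda)} .
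\end{equation}
Hoeffding's inequality gives $\sum_{|k|>K}b_N(k)\le2e^{-\Lambda}$.

\begin{lemma}\label{approx}
For $\lambda\in\{1/2,1\}$ there is an even entire function $Q_\lambda$, real on the real axis and of exponential type at most
\begin{equation}
D_\lambda=(4\lambda/\pi+2\kappa)\sqrt{\Lambda/N},
\end{equation}
such that for all real $x$,
\begin{equation}\label{Qbound}
\bigl|Q_\lambda(Kx)-b_N(Kx)\mathbf 1_{|x|\le2}\bigr|\le\frac{\eta}{\sqrt N}\,\frac{e^{-\lambda\Lambda\min(x^2,1)}}{1+x^2}.
\end{equation}
\end{lemma}

\emph{Proof.} We construct an explicit multiplier in the sense of Beurling and Malliavin~\cite{BM}, as a product of Dolph-Chebyshev windows~\cite{Maas}, and insert it in a Hermite interpolation integral. Let $L=\lceil\sqrt\Lambda\rceil$, $a=4\lambda\Lambda/(\pi L)$, and $s_j(z)=\sqrt{1-(j/L)^2-z^2}$ with $\re s_j\ge0$. The function
\begin{equation}
B(z)=e^{-\lambda\Lambda}\cos(2\kappa\Lambda z)\prod_{j=1}^L\cosh\bigl(as_j(z)\bigr)
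\end{equation}
is even, entire, real on the real axis, and of type at most $(4\lambda/\pi+2\kappa)\Lambda$.

The area of a quarter disc gives
\begin{equation}
\frac4\pi\int_0^1\sqrt{(1-u^2-x^2)_+}\,du=1-\min(x^2,1).
\end{equation}
The integrand is monotone and at most 1, so $a\sum_j\re s_j(x)=\lambda\Lambda[1-\min(x^2,1)]+O(\Lambda/L)$. Using $|\cosh\zeta|\le e^{|\re\zeta|}$, we obtain
\begin{equation}\label{Bup}
|B(x)|\le e^{-\lambda\Lambda\min(x^2,1)+o(\Lambda)}.
\end{equation}
The identity $2(\re\sqrt\zeta)^2=|\zeta|+\re\zeta$ shows that $\re s_j(x\pm i\kappa)\ge\max\{\kappa,\re s_j(x)\}$. Moreover $a\kappa\to\infty$, and $|\cosh\zeta|\ge e^{\re\zeta}/4$ when $\re\zeta\ge1$. Since $4^{L+1}=e^{o(\Lambda)}$,
\begin{equation}\label{Blow}
|B(x\pm i\kappa)|\ge e^{-\lambda\Lambda\min(x^2,1)+2\kappa^2\Lambda-o(\Lambda)}.
\end{equation}

Let $g(z)=\sqrt N\,b_N(Kz)$. Let $\mathcal C$ consist of the two horizontal sides of the rectangle $|\re\zeta|\le3$, $|\im\zeta|\le\kappa$, oriented counterclockwise. Define
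\begin{equation}\label{hermite}
\sqrt N\,Q_\lambda(Kz)=\frac1{2\pi i}\int_{\mathcal C}g(\zeta)\Bigl[1-\frac{B(z)}{B(\zeta)}\Bigr]\frac{\zeta\,d\zeta}{\zeta^2-z^2}.
\end{equation}
The bracket vanishes at $z=\pm\zeta$. Thus $Q_\lambda$ is entire, even, and of type at most $D_\lambda$. It is real on the real axis by reflection symmetry.

Now take $z=x$ real. On all contours used below, $|\zeta/(\zeta^2-x^2)|\le C_\kappa/(1+x^2)$ for a constant $C_\kappa$. By Eqs.~(\ref{stirling}) and (\ref{Blow}), $|g/B|\le\eta$ on $\mathcal C$. With Eq.~(\ref{Bup}), the second term of the bracket therefore contributes an error of the size allowed by Eq.~(\ref{Qbound}).

For the first term there are two cases. If $|x|\le2$, we close the rectangle. The residues give $g(x)$, and the error comes from the vertical sides. If $|x|>2$, Cauchy's theorem lets us replace the part of $\mathcal C$ with $|\re\zeta|\le3/2$ by vertical segments at $\re\zeta=\pm3/2$. In both cases the remaining contour has $\re(\zeta^2)\ge2$. Hence $|g|\le e^{-2\Lambda+o(\Lambda)}\le\eta e^{-\Lambda}$ on it, and Eq.~(\ref{Qbound}) follows. $\square$

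\subsection*{The optimal schemes}

We use two classical facts~\cite{Boas}. First, let $f$ be entire of exponential type at most $D<\pi$ and square integrable on the real axis. By the Paley-Wiener theorem,
\begin{equation}\label{PW}
\sum_{k\in\mathbb Z}f(k)e^{ik\theta}=0\quad\text{for almost all }D\le|\theta|\le\pi,
\end{equation}
with the series converging in $L^2$. Second, an entire function of type at most $D$ that is nonnegative and integrable on the real axis equals $|\chi|^2$ there, for some entire $\chi$ of type at most $D/2$. This is the Fej\'er-Riesz theorem for entire functions.

Set $\Lambda=\alpha^2/2+\ln5$. In both schemes $N\sim n/2$, so $D_\lambda=(4\lambda/\pi+2\kappa+o(1))\alpha/\sqrt n$. It suffices to reach $d=D_{1/2}$ and $\delta\varphi=D_1$ for each fixed $\kappa$, and then let $\kappa\to0$ slowly.

\emph{Proof of Theorem~\ref{upper}(a).} Let $N=\lfloor n/2\rfloor$, $|\Psi_\varphi\rangle=|\psi_\varphi\rangle^{\otimes2N}$ and
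\begin{equation}
|\Phi\rangle=\sum_{|k|\le K}\frac{Q_{1/2}(k)}{\sqrt{b_N(k)}}\,|k\rangle .
\end{equation}
By Eqs.~(\ref{stirling}) and (\ref{Qbound}), $|Q_{1/2}(k)-b_N(k)|^2/b_N(k)\le\eta^2/\sqrt N$ for $|k|\le K$. Hence $\|\Phi-\Psi_0\|^2\le\eta^2+2e^{-\Lambda}\to0$.

The series in Eq.~(\ref{PW}) converges absolutely for $Q_{1/2}$, so it vanishes for all $D_{1/2}\le|\varphi|\le\pi$. For these $\varphi$,
\begin{equation}
|\langle\Phi|\Psi_\varphi\rangle|=\Bigl|\sum_{|k|>K}Q_{1/2}(k)e^{ik\varphi}\Bigr|\le2e^{-\Lambda}+\eta e^{-\Lambda/2}=o(e^{-\Lambda/2}).
\end{equation}
The projection onto $|\Phi\rangle$ is therefore the required test. $\square$

\emph{Proof of Theorem~\ref{upper}(b).} We choose a target state, give its measurement, and then show how to prepare it.

\emph{Step 1: the target state.} The entire function $2(\cosh1-\cos x)/(1+x^2)$ has type 1. On the real axis it lies between $1/(1+x^2)$ and $6/(1+x^2)$. With $\eta$ as in Eq.~(\ref{Qbound}), define
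\begin{equation}
Q(Kx)=Z\Bigl[Q_1(Kx)+\frac{\eta e^{-\Lambda}}{\sqrt N}\,\frac{2(\cosh1-\cos x)}{1+x^2}\Bigr],
\end{equation}
where $Z$ is fixed by $\sum_{|k|\le K}Q(k)=\sum_{|k|\le K}b_N(k)$. For $|x|\le1$ the bracket equals $b_N(Kx)(1+O(\eta))$, so $Z=1+O(\eta)$. For $|x|>1$ the added term dominates the error in Eq.~(\ref{Qbound}). Thus $Q$ is even, nonnegative, integrable and of type at most $D_1$. It also satisfies $\sum_{|k|>K}Q(k)\le(2+o(1))e^{-\Lambda}$.

Define a probability distribution by $p(k)=Q(k)$ for $|k|\le K$ and $p(k)=b_N(k)$ otherwise. The target state is $\sum_k\sqrt{p(k)}\,e^{ik\varphi}|k\rangle$.

\emph{Step 2: the measurement.} Write $Q=|\chi|^2$ with $\chi$ of type at most $D_1/2$. Multiply $|k\rangle$ by the phase of $\chi(k)$, and call the resulting amplitudes $\tilde\chi(k)e^{ik\varphi}$. Then perform the canonical phase measurement, with elements $\sum_{k,k'}e^{i(k-k')\hat\varphi}|k\rangle\langle k'|\,d\hat\varphi/2\pi$. The error $\theta=\varphi-\hat\varphi$ has density $|\sum_k\tilde\chi(k)e^{ik\theta}|^2/2\pi$. By Eq.~(\ref{PW}) and Parseval's identity,
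\begin{equation}
\Pr\bigl[|\theta|>D_1/2\bigr]\le\sum_k|\tilde\chi(k)-\chi(k)|^2\le\sum_{|k|>K}\bigl[p(k)+Q(k)\bigr]\le5e^{-\Lambda}=e^{-\alpha^2/2}.
\end{equation}

\emph{Step 3: one feedback round.} The preparation is a coherent version of embedding a distribution in a stopped random walk, as in the Skorokhod problem~\cite{Obloj}. Suppose that a counter is in the state $\sum_k\sqrt{q(k)}\,e^{ik\varphi}|k\rangle$, and choose any function $m$ with $0\le m\le q$. Controlled on $k$, prepare two probes in
\begin{equation}
\sqrt{1-m(k)/q(k)}\;|\varnothing\varnothing\rangle+\sqrt{m(k)/q(k)}\;|{+}{+}\rangle
\end{equation}
and send both through the sensor. Coherently lower the counter by one on the output $|00\rangle$, and raise it by one on $|11\rangle$. The probe vector that now accompanies $e^{ik\varphi}|k\rangle$ is
\begin{equation}
\begin{split}
&\sqrt{q(k)-m(k)}\,|\varnothing\varnothing\rangle+\tfrac12\sqrt{m(k)}\,\bigl(|01\rangle+|10\rangle\bigr)\\
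&\qquad+\tfrac12\sqrt{m(k+1)}\,|00\rangle+\tfrac12\sqrt{m(k-1)}\,|11\rangle .
\end{split}
\end{equation}
This vector does not depend on $\varphi$, so a unitary controlled on $k$ resets the probes. Two uses thus implement
\begin{equation}\label{round}
q\mapsto q+\tfrac14\Delta m,\qquad\Delta m(k):=m(k+1)-2m(k)+m(k-1).
\end{equation}
The choice $m=q=b_t$ gives $b_{t+1}$.

\emph{Step 4: reaching the target.} The difference $\nu=p-b_N$ is even, has sum zero, vanishes for $|k|>K$, and obeys $|\nu|\le\eta b_N$. Define
\begin{equation}
\mu(k)=2\sum_j|j-k|\,\nu(j)=4\sum_{j>k}(j-k)\,\nu(j).
\end{equation}
Then $\mu$ is even, vanishes for $|k|\ge K$, and satisfies $\Delta\mu=4\nu$. Since $b_N$ decreases on $k\ge0$, we have $|\mu|\le4K^2\eta b_N$.

Let $T=\lceil N/\Lambda\rceil$, so that $K^2/T\le\Lambda^2=e^{o(\Lambda)}$. By Eq.~(\ref{stirling}), $b_N(k)\le e^{o(\Lambda)}b_t(k)$ for $|k|\le K$ and $N-T\le t\le N$. For these $t$ we therefore eventually have
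\begin{equation}\label{small}
|\nu|\le b_t/8,\qquad|\mu|/(2T)\le b_t/8 .
\end{equation}

Start with $2(N-T)$ ordinary interrogations, which give $q_0=b_{N-T}$. In round $j=0,\dots,2T-1$, put $t=N-T+\lfloor j/2\rfloor$ and use $m_j=b_t/2+\mu/(2T)$. By induction from Eq.~(\ref{round}),
\begin{equation}
q_j=\beta_j+\frac j{2T}\,\nu,
\end{equation}
where $\beta_j=b_t$ for even $j$ and $\beta_j=(b_t+b_{t+1})/2$ for odd $j$. Because $b_{t+1}\ge b_t/2$, we have $\beta_j\ge3b_t/4$. Equation~(\ref{small}) then gives $0\le m_j\le5b_t/8\le q_j$, so every round is admissible.

The final distribution is $b_N+\nu=p$. The protocol takes $2N+2T$ uses, of which $4T$ involve shelving, and we choose the largest $N$ with $2N+2T\le n$. If $\Lambda/\ln N\to\infty$, then $K^2=e^{o(\Lambda)}$ and the same argument works with $T=1$. $\square$

\subsection*{Distinguishing two parameter values}

Purify the strategy and keep all environments. Let $|u_\pm\rangle$ be the states for $\varphi=\pm\delta/2$, and let $c=\langle u_-|u_+\rangle$. Control operations preserve $c$, and one use changes it to $\langle u_-|W|u_+\rangle$.

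\emph{Proof of Proposition~\ref{two}.} Since $0\le G\le F$, polarization gives
\begin{equation}
\re\langle u_-|G|u_+\rangle\le\frac F4\|u_-+u_+\|^2=\frac F2(1+\re c).
\end{equation}
By Eq.~(\ref{W}), one use multiplies $1+\re c$ by at least $1-F\delta^2/16$, up to an additive $O(\delta^3)$. After $n$ uses, $\re c\ge2e^{-s^2/16}-1-o(1)$.

Represent the statistic by a self-adjoint operator $X$ on an enlarged space. Write $X|u_\pm\rangle=\mu_\pm|u_\pm\rangle+\sigma_\pm|u_\pm^\perp\rangle$ and evaluate $\langle u_-|X|u_+\rangle$ in both ways. This gives Fleming's inequality~\cite{Fleming}, $|\mu_+-\mu_-||c|\le(\sigma_++\sigma_-)\sqrt{1-|c|^2}$, and hence the stated bound.

For the gated sensor, $W$ has eigenvalues $\cos(\delta/2)$ on $|+\rangle$ and 1 on $|\varnothing\rangle$. We reduce the overlap step by step, following the idea of Refs.~\cite{DFY,HHLW}. Two states with overlap $c\ge0$ can be mapped to $\sqrt{(1+c)/2}\,|+\rangle\pm\sqrt{(1-c)/2}\,|\varnothing\rangle$. One use then multiplies $1+c$ by exactly $\cos^2(\delta/4)$. For $s<4\sqrt{\ln2}$, the final overlap is $2\cos^{2n}(\delta/4)-1\to2e^{-s^2/16}-1$, and projecting onto $|u_-\rangle$ gives $\alpha_2^2=c^{-2}-1$.

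For $s>4\sqrt{\ln2}$ and large $n$, some step would make $c$ negative. Performing that step on only one branch of an ancilla yields any convex combination of the old and new overlaps, including zero. $\square$

\emph{Proof of the lower bounds $\sqrt2$.} We use the standard two-point reduction~\cite{Meyer,HMNW}. If $\delta>\delta\varphi$, the sign of $\hat\varphi$ distinguishes $\pm\delta/2$ with both errors at most $e^{-\alpha^2/2}$. Helstrom's bound then requires $|c|^2\le4e^{-\alpha^2/2}$.

In a parallel strategy, $c$ is an expectation value of $W^{\otimes n}$. For the gated sensor this gives $c\ge\cos^n(\delta/2)$, which proves Theorem~\ref{upper}(c). For any sensor and fixed $s=\delta\sqrt{nF}$, Eq.~(\ref{W}) gives
\begin{equation}
W^{\otimes n}=(1-\delta^2G/8)^{\otimes n}+O(n\delta^3),
\end{equation}
so $|c|\ge e^{-s^2/8}-o(1)$. If $G$ is a multiple of the identity, the same estimate holds for sequential strategies, by applying Eq.~(\ref{W}) at each step. In both cases $s^2\ge2\alpha^2-4\ln4$. This proves the two lower bounds $\sqrt2$ in Theorem~\ref{general}. $\square$

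\subsection*{Extension to other sensors}

\emph{Proof of Theorem~\ref{general}(a).} The bound $C_{\rm gen}\ge4/\pi$ follows from Theorem~\ref{lower}, because $\ell/w\to\infty$ for $\ell=n^{-2/5}$ and fixed $\alpha$. It remains to show $C_{\rm par}\le2$.

Given $\epsilon>0$, choose a parallel probe for a fixed number $M$ of uses with Fisher information $F_M\ge M(F-\epsilon)$~\cite{ZJ}. The symmetric logarithmic derivative $S$ of its output at 0 has mean $F_M\varphi+O(\varphi^2)$ and variance $F_M+O(|\varphi|)$. Average $S/F_M$ over $\lfloor n/M\rfloor$ blocks. The bias is $O(n^{-4/5})$. By the Berry-Esseen theorem, the error is asymptotically normal, uniformly on the window, with variance at most $(1+o(1))/[n(F-\epsilon)]$. The two-sided normal tail beyond $\alpha$ standard deviations is less than $e^{-\alpha^2/2}$, and the claim follows. $\square$

The remaining parts use a conversion between sensors.

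\begin{lemma}\label{convert}
Let $V_\varphi$ and $V'_\varphi$ be analytic families of isometries on the same input space, with $V^\dagger\dot V=V'^\dagger\dot V'=0$ and the same operator $G$. After enlarging the output spaces, there is a fixed unitary $Y$ with the following property. Replacing $O(n)$ uses of $V'_\varphi$ by $YV_\varphi$ in a sequential strategy changes all probabilities by $o(1)$, uniformly for $|\varphi|\le n^{-2/5}$.
\end{lemma}

\emph{Proof.} The columns of $(V_0,\dot V_0)$ and $(V'_0,\dot V'_0)$ have the same Gram matrix, so a unitary $Y$ maps the first pair to the second. Then $YV_\varphi-V'_\varphi=\frac12\varphi^2(Y\ddot V_0-\ddot V'_0)+O(|\varphi|^3)$. Since $V_0^\dagger\ddot V_0=V_0'^\dagger\ddot V'_0=-G/4$, we obtain $V_\varphi'^\dagger YV_\varphi=1+O(|\varphi|^3)$. Each use therefore changes the overlap of the two purified global states by $O(|\varphi|^3)$. The final overlap is $1-O(n^{-1/5})$. $\square$

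In the following proofs $\alpha$ is large and fixed while $n\to\infty$. We run the schemes of Theorem~\ref{upper} at accuracy $\alpha+1$, which absorbs the $o(1)$ errors.

\emph{Proof of Theorem~\ref{general}(b).} Suppose that the smallest eigenvalue $F'$ of $G$ is less than $F$. Fix an integer $M$ such that $\gamma^2:=F/M\le F-F'$. Choose unit vectors $v_+$ and $v_\varnothing$ in which $G$ has expectation values $F$ and $F-\gamma^2$.

By Lemma~\ref{convert}, the state $V_\varphi v_+$ can replace $|\psi_{\gamma\varphi}\rangle^{\otimes M}$. Likewise, the map $|j\rangle\mapsto|j\rangle\otimes V_\varphi v_j$, with $j\in\{+,\varnothing\}$, can replace $R_{\gamma\varphi}\otimes|\psi_{\gamma'\varphi}\rangle$, where $\gamma'^2=F-\gamma^2$. Indeed, both maps have $G=\mathrm{diag}(F,F-\gamma^2)$. The factor $|\psi_{\gamma'\varphi}\rangle$ is uncorrelated with the rest and is discarded.

The protocol of Theorem~\ref{upper}(b), applied to the phase $\gamma\varphi$, thus costs at most $2N/M+4N/\Lambda+O(1)$ uses of the sensor. Its precision is
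\begin{equation}
\frac{D_1}\gamma\le\Bigl(\frac4\pi+2\kappa+o(1)\Bigr)\sqrt{\frac{2\Lambda+4M}{nF}} .
\end{equation}
Letting $n\to\infty$, then $\alpha\to\infty$, then $\kappa\to0$ gives $C_{\rm seq}\le4/\pi$. The lower bounds were proved above. $\square$

\emph{Proof of Theorem~\ref{general}(c).} The lower bound follows from Theorem~\ref{lower}. The rate $F=\tau/(1-\tau)$ is approached by symmetric states of many photons~\cite{DKG,KSD,DJK}. Fix such a state of $M$ photons whose output has Fisher information at least $M(F-\epsilon)$.

Before the interferometer, coherently copy the photon number in one arm to an ancilla. Afterwards, measure which photons were lost, and measure the difference between the ancilla and the surviving number in that arm. The outcome $o$ has a probability independent of $\varphi$. It leaves a pure state, whose Fisher information we call $F_o$. Given $o$, the ancilla can be uncomputed, and forgetting the measured difference then reproduces the original output. By monotonicity of the Fisher information, the mean of $F_o$ is at least $M(F-\epsilon)$.

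Fix $\gamma>0$ with $\gamma^2<M\epsilon$, and choose the global phase of each conditional state so that it is orthogonal to its derivative. Lemma~\ref{convert} converts this state into $\lfloor F_o/\gamma^2\rfloor$ copies of $|\psi_{\gamma\varphi}\rangle$ and one further qubit, which is discarded. By the law of large numbers, $\lfloor n/M\rfloor$ blocks yield at least $n(F-2\epsilon)/\gamma^2$ copies with probability $1-o(1)$. The test of Theorem~\ref{upper}(a) then detects
\begin{equation}
d=\Bigl(\frac2\pi+o(1)\Bigr)\frac{\alpha}{\sqrt{n(F-2\epsilon)}}
\end{equation}
in the limit of Eq.~(\ref{C}). Letting $\epsilon\to0$ completes the proof. $\square$

\section*{DATA AVAILABILITY}

This work is analytical and uses no data or numerical computation.

\end{document}
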